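\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{\bf Conformal Flatness and Density Homogeneity of Spherical Fluids in $f(\cR,\cT,\cQ)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the link between conformal flatness and homogeneous energy density of a fluid sphere in $f(\cR,\cT,\cQ)$ gravity, where $\cQ=\cR_{\alpha\beta}\cT^{\alpha\beta}$. The two properties were known to be equivalent in the model $\cR+\Phi\sqrt{\cT}+\Psi\cQ$ when the modified terms are frozen to constants. We remove this restriction. For arbitrary couplings, a barotropic sphere of homogeneous density is shown to be FLRW, and hence conformally flat, under a non-degeneracy condition at its center. We then obtain the necessary and sufficient condition for conformal flatness in a general $f(\cR,\cT,\cQ)$ theory to first order in the coupling, with weak charge, anisotropy and heat flux included. For unrestricted perfect fluids we prove, without approximation, that each of the two implications holds if and only if $\Phi=\Psi=0$. Finally, two collapsing counterexamples are given in closed form. In one of them $\cR$, $\cT$ and $\cQ$ are all constant.
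\end{abstract}

\section{Introduction}

A massive star contracts once its pressure can no longer support its weight, and the course of the contraction depends on how its matter is distributed. Oppenheimer and Snyder \cite{OS} followed a uniform dust ball into a black hole. Misner and Sharp \cite{MS} included pressure and introduced the mass function on which most later work rests.

The Weyl tensor describes the tidal field of such a body. Penrose \cite{Pen} associated its growth with the clumping of matter. In general relativity ($\mathbb{GR}$) the association is exact for a perfect fluid sphere with a regular center: the spacetime is conformally flat if and only if the energy density is homogeneous. The solutions with this property are the interior Schwarzschild and Stephani metrics, which contain the Friedmann-Lema\^{\i}tre-Robertson-Walker (FLRW) models \cite{Ste}. Herrera \emph{et al.} \cite{Her} found how anisotropy and dissipation enter the relation, and Di Prisco \emph{et al.} \cite{DiP} added electric charge.

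Attempts to explain cosmic acceleration have produced theories in which matter couples directly to curvature. Harko \emph{et al.} \cite{Har} let the action depend on the trace $\cT$ of the energy-momentum tensor. Haghani \emph{et al.} \cite{Hag} and Odintsov and S\'{a}ez-G\'{o}mez \cite{Odi} added the contraction $\cQ$. Bettoni \emph{et al.} \cite{Bet} studied fluids coupled to the Ricci tensor and related this coupling to a disformal change of the metric, an idea that we use in Section \textbf{4}.

Density inhomogeneity has been examined in $f(\cR)$ gravity \cite{SY}, in $f(\cR,\cT)$ gravity \cite{YBB,GG} and in $f(\cR,\cT,\cQ)$ gravity \cite{YBN}. These works relate the Weyl tensor to \emph{effective} variables. When $f_\cQ\neq0$, such variables contain curvature and second derivatives of the matter fields, so the relations do not decide whether the physical density is homogeneous. Bini and Esposito \cite{BE} perturbed the interior Schwarzschild solution in a different, algebraic Ricci-matter theory.

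The closest work is that of Sharif and Naseer \cite{SN}, who also treated cylinders \cite{SN2}. They obtained the equivalence of conformal flatness and homogeneous density for $\cR+\Phi\sqrt{\cT}+\Psi\cQ$. To do so they removed charge, anisotropy and heat flux, fixed $\cR$, and treated $\Phi\sqrt{\cT}$ and $\Psi\cQ$ as constants. The last step reduces the field equations to those of $\mathbb{GR}$ with a cosmological constant. It leaves open what happens when the couplings act.

This article answers that question. The field equations are reduced to a compact form in Section \textbf{2}. Section \textbf{3} proves that homogeneity still implies conformal flatness for non-degenerate barotropic spheres (Theorem 1). Section \textbf{4} derives the criterion that replaces homogeneity at weak coupling, for arbitrary $f$ (Theorem 2). Section \textbf{5} shows that each implication, stated for all perfect fluids, singles out $\mathbb{GR}$ within the model (Theorem 3). Section \textbf{6} gives exact collapsing solutions, and Section \textbf{7} collects the conclusions.

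\section{The $f(\cR,\cT,\cR_{\alpha\beta}\cT^{\alpha\beta})$ Gravity}

We use the signature $(-,+,+,+)$ and put $\kappa=8\pi$. With matter Lagrangian $L$ and electromagnetic energy-momentum tensor $\mathcal{E}_{\alpha\beta}$, the field equations are \cite{Hag,SN}
\begin{align}\nonumber
(f_\cR-Lf_\cQ)\cG_{\alpha\beta}&=\kappa(\cT_{\alpha\beta}+\mathcal{E}_{\alpha\beta})+\big(f_\cT+\tfrac12\cR f_\cQ\big)\cT_{\alpha\beta}-2f_\cQ\cR_{\gamma(\alpha}\cT^\gamma_{\beta)}\\\label{fe}
&+\big\{\tfrac12(f-\cR f_\cR)-Lf_\cT\big\}g_{\alpha\beta}+\cD[f_\cQ\cT+f_\cR g]_{\alpha\beta},
\end{align}
where, for a symmetric tensor $X$,
\begin{equation*}
\cD[X]_{\alpha\beta}=\nabla_\gamma\nabla_{(\alpha}X^\gamma_{\beta)}-\tfrac12\Box X_{\alpha\beta}-\tfrac12g_{\alpha\beta}\nabla_\gamma\nabla_\delta X^{\gamma\delta}.
\end{equation*}
We have omitted a term that is quadratic in the Maxwell field and proportional to $f_\cT$ and $f_\cQ$. It vanishes for neutral matter and is of second order in Section \textbf{4}. As in the works cited above, Eq.\eqref{fe} is taken to define the theory (see \cite{Boe} for other variational treatments of fluids). We allow the three choices
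\begin{equation*}
L=0,\qquad L=-\mu,\qquad L=p,
\end{equation*}
where $\mu$ is the energy density and $p$ the pressure. The first is the neutral limit of the Lagrangian used in \cite{SN}.

The interior geometry in comoving coordinates is
\begin{equation}\label{met}
ds^2=-\cP^2dt^2+\cW^2dr^2+\cY^2(d\theta^2+\sin^2\theta\,d\phi^2).
\end{equation}
Dots and primes denote the \emph{proper} derivatives $\cP^{-1}\partial_t$ and $\cW^{-1}\partial_r$. The indices $0,1,2$ refer to the orthonormal frame. All fields are smooth, the center $r=0$ is regular, and $\cY'>0$. A quantity is called homogeneous if its prime derivative vanishes. We define
\begin{gather*}
a=\frac{\cP'}{\cP},\quad b=\frac{\cY'}{\cY},\quad H=\frac{\dot{\cY}}{\cY},\quad \sigma=\frac{\dot{\cW}}{\cW}-H,\quad \Theta=3H+\sigma,\\
K=\frac{1-\cY'^2}{\cY^2},\quad \cK=\frac{K'}{2b},\quad \cN=\frac{\cP''-b\cP'}{\cP}.
\end{gather*}
Here $a$, $\sigma$ and $\Theta$ are the acceleration, shear and expansion. The Einstein tensor becomes
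\begin{align*}
\cG_{00}&=3K+2\cK+3H^2+2H\sigma, & \cG_{01}&=2(b\sigma-H'),\\
\cG_{11}&=2ab-K-2\dot H-3H^2, & \cG_{11}-\cG_{22}&=\cK-\cN+\dot\sigma+\Theta\sigma.
\end{align*}
The Weyl tensor is determined by one scalar $E$, whose relation to the Weyl invariant is $\mathbb{C}^2=16E^2/3$. It is given by
\begin{equation}\label{weyl}
2E=\cK+\cN-\dot\sigma-(H+\sigma)\sigma=\cG_{00}-\cG_{11}+\cG_{22}-3(K+H^2).
\end{equation}
Since $[\cY^3(K+H^2)]'=\cY^3(b\,\cG_{00}-H\cG_{01})$, we recover the standard identity \cite{Her}
\begin{equation}\label{id}
\big[\cY^3(2E+\cG_{11}-\cG_{22})\big]'=\cY^3\big(\cG_{00}'+3H\cG_{01}\big).
\end{equation}
For a perfect fluid in $\mathbb{GR}$ this reads $2(\cY^3E)'=\kappa\cY^3\mu'$, which is the classical equivalence.

Except in Section \textbf{4}, we consider the model
\begin{equation}\label{model}
f=\cR+h(\cT)+\Psi\cQ,\qquad h=\Phi\sqrt{|\cT|},
\end{equation}
with $\cT\neq0$ whenever $\Phi\neq0$. For $\cT>0$ it is the model of \cite{SN}. The source is a neutral perfect fluid, $\cT_{\alpha\beta}=w\,\cU_\alpha\cU_\beta+pg_{\alpha\beta}$, so that $\cT=3p-\mu$. We write
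\begin{gather*}
w=\mu+p,\qquad \chi=\mu-p,\qquad k=\kappa+h_\cT,\\
\bar\mu=k\mu-\tfrac12h+Lh_\cT,\qquad \bar p=kp+\tfrac12h-Lh_\cT,\\
U=1-\Psi(\chi+L),\qquad V=U-\Psi w,\qquad Z=U+\Psi w.
\end{gather*}
These are functions of $\mu$ and $p$ alone, and $\bar\mu+\bar p=kw$. It is shown in Appendix \textbf{A} that Eq.\eqref{fe} is equivalent to
\begin{align}\label{F0}
&U(3K+2\cK)+V(3H^2+2H\sigma)+\tfrac12\Psi(\chi''+2b\chi'-\Theta\dot\chi)=\bar\mu,\\\label{F01}
&U\cG_{01}+2\Psi H\mu'+\tfrac12\Psi\big[(\dot\chi)'-\Theta\chi'\big]=0,\\\label{F1}
&Z(2ab-K)-U(2\dot H+3H^2)+\Psi\big(2bp'-\tfrac12a\chi'+2H\dot\mu+\tfrac12\ddot\chi\big)=\bar p,\\\label{F2}
&Z(\cK-\cN)+U(\dot\sigma+\Theta\sigma)=\Psi(p''-bp'+aw'+\sigma\dot\mu).
\end{align}
The radial component of the divergence of Eq.\eqref{fe} is
\begin{equation}\label{eul}
\bar p'+kwa+\Psi\big[\cG_{00}(p'+wa)+\tfrac12\cR_{00}\chi'-\cG_{11}(p-L)'+\cG_{01}(\dot p-\dot L)\big]=0.
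\end{equation}

\section{Dynamics of the Homogeneous Sphere}

Suppose that $\mu'=0$, and that the fluid is either barotropic, $p=p(\mu)$, or has homogeneous trace $\cT$. In both cases $p'=0$, so $U,V,Z,w,\bar\mu$ and $\bar p$ depend only on $t$. We assume $wUV\neq0$.

Because $(\dot\chi)'=-a\dot\chi$, Eq.\eqref{F01} gives $\cG_{01}=\Psi a\dot\chi/(2U)$. Equation \eqref{eul} then factorizes as
\begin{equation}\label{M}
\cM a=0,\qquad \cM=(k+\Psi\cG_{00})w+\frac{\Psi^2\dot\chi(\dot p-\dot L)}{2U}.
\end{equation}
The coefficient $\cM$ is the inertial mass density, which equals $\kappa(\mu+p)$ in $\mathbb{GR}$. We assume that it does not vanish on the central world line.

Fix a compact time interval. Then $\cM\neq0$ on a strip $0\leq r<r_1$, where $a=0$ and we may set $\cP=1$. Thus $\cG_{01}=0$ on the strip. This means that $H'=b\sigma$ and that $\cY'$ is independent of time. It follows that $\dot K=-2HK$ and
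\begin{equation*}
(\cY^3K)'=\cY^3b(3K+2\cK),\quad(\cY^3H^2)'=\cY^3b(3H^2+2H\sigma),\quad(\cY^3H)'=\cY^3b\,\Theta.
\end{equation*}
We can therefore multiply Eq.\eqref{F0} by $\cY^3b$ and integrate from the center. Together with Eq.\eqref{F1}, this gives
\begin{align}\label{h1}
UK+VH^2-\tfrac12\Psi\dot\chi H&=\tfrac13\bar\mu,\\\label{h2}
ZK+U(2\dot H+3H^2)&=\Psi\big(2H\dot\mu+\tfrac12\ddot\chi\big)-\bar p.
\end{align}
These equations express $K$ and $\dot H$ as quadratic polynomials in $H$ whose coefficients depend only on $t$. Their leading terms are
\begin{equation*}
K=-\frac VUH^2+\cdots,\qquad 2\dot H=\Big(\frac{ZV}{U^2}-3\Big)H^2+\cdots.
\end{equation*}
Now differentiate Eq.\eqref{h1} in time and eliminate $\dot K$, $K$ and $\dot H$. The result is a polynomial equation for $H$, again with coefficients depending only on $t$. Its cubic term comes from $U\dot K+2VH\dot H$ and has the coefficient
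\begin{equation*}
2V+V\Big(\frac{ZV}{U^2}-3\Big)=-\frac{\Psi^2w^2V}{U^2}.
\end{equation*}
This is non-zero if $\Psi\neq0$. If $\Psi=0$, the equation is $3\cM H+\dot{\bar\mu}=0$.

In either case $H$ takes only finitely many values at each instant, and continuity gives $H'=0$. Hence $\sigma=0$, and Eq.\eqref{h1} gives $K'=0$. The strip is therefore FLRW.

On an FLRW strip $\cM$ is homogeneous, so it equals its central value. By continuity it is non-zero on the outer edge of the strip and slightly beyond, and the argument applies to a wider strip. The largest FLRW strip is thus the whole sphere. We have proved the following.

\begin{theorem}
In the model \eqref{model}, with any $\Phi$ and $\Psi$, let a neutral perfect fluid sphere have homogeneous energy density. Suppose that the fluid is barotropic or that $\cT$ is homogeneous. If $wUV\cM\neq0$ along the central world line, then the spacetime is FLRW. In particular, it is conformally flat.
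\end{theorem}

No condition on $\cR$ or $\cQ$ is needed, and the proof does not use the form of $h$. Section \textbf{6} shows that the condition $V\neq0$ cannot be dropped.

\section{Relation between the Weyl Scalar and Physical Quantities}

We now take an arbitrary smooth correction,
\begin{equation*}
f=\cR+\eps\varphi(\cR,\cT,\cQ),
\end{equation*}
and a family of regular solutions of the form \eqref{met} that depends smoothly on $\eps$. The fluid may carry a charge $s(t,r)$ within radius $r$, an anisotropy $\Pi=\mathrm{P}_r-\mathrm{P}_\bot$ and a heat flux $\varsigma$, with $s^2$, $\Pi$ and $\varsigma$ of order $\eps$. Here $p$ is the mean pressure, including any bulk viscous part. The Lagrangian $s^2/(2\cY^4)$ of \cite{SN} acts as $L=0$ to the order considered.

At $\eps=0$ we assume a conformally flat perfect fluid solution of $\mathbb{GR}$ with $w\neq0$. Such a solution is shear-free and has $\mu'=0$ \cite{Ste}. Isotropy, Eq.\eqref{weyl} and the Euler equation $p'+wa=0$ then give
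\begin{equation}\label{bg}
\sigma=\cK=\cN=0,\qquad (w\cP)'=0\qquad\text{at }\eps=0.
\end{equation}

The derivative terms in Eq.\eqref{fe} can be absorbed into the metric. Put
\begin{equation*}
\tilde g_{\alpha\beta}=g_{\alpha\beta}-\eps q_{\alpha\beta},\qquad q_{\alpha\beta}=\varphi_\cQ\big(w\,\cU_\alpha\cU_\beta+\tfrac12\chi g_{\alpha\beta}\big)-\varphi_\cR g_{\alpha\beta}.
\end{equation*}
At leading order $q$ is the trace reverse of $X=\varphi_\cQ\cT+\varphi_\cR g$. The linearized Einstein tensor in the direction $q$ is therefore
\begin{equation*}
\cD[X]_{\alpha\beta}-\tfrac12\cR q_{\alpha\beta}+\tfrac12g_{\alpha\beta}\cR^{\gamma\delta}q_{\gamma\delta}=\cD[X]_{\alpha\beta}+\tfrac12\varphi_\cQ(\cQ g_{\alpha\beta}-\cR\cT_{\alpha\beta}).
\end{equation*}
We subtract $\eps$ times this expression from $\cG_{\alpha\beta}$ as given by Eq.\eqref{fe}, and use $\cG_{\alpha\beta}=\kappa\cT_{\alpha\beta}$ in the first-order terms. This yields
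\begin{align*}
\tilde\cG_{\alpha\beta}&=\kappa(\cT_{\alpha\beta}+\mathcal{E}_{\alpha\beta})+\eps\Big\{\big[\kappa(L\varphi_\cQ-\varphi_\cR)+\varphi_\cT\big]\cT_{\alpha\beta}-2\kappa\varphi_\cQ\cT_{\alpha\gamma}\cT^\gamma_\beta\\
&+\big[\tfrac12(\varphi-\cR\varphi_\cR-\cQ\varphi_\cQ)-L\varphi_\cT\big]g_{\alpha\beta}\Big\}+O(\eps^2).
\end{align*}
To this order the braces have perfect fluid form. The new lapse obeys $\tilde\cP^2=\cP^2(1+\eps q_{00})$, where $q_{00}=\tfrac12(\mu+3p)\varphi_\cQ+\varphi_\cR$. In the orthonormal frame of $\tilde g$ we thus have, up to $O(\eps^2)$,
\begin{equation}\label{Gt}
\tilde\cG_{00}=\hat\mu+\frac{s^2}{\cY^4},\qquad \tilde\cG_{01}=-\kappa\varsigma,\qquad \tilde\cG_{11}-\tilde\cG_{22}=\kappa\Pi-\frac{2s^2}{\cY^4},
\end{equation}
where
\begin{equation}\label{muhat}
\hat\mu=\kappa\mu+\eps\Big\{\kappa\mu\big[(L+\tfrac32\chi)\varphi_\cQ-2\varphi_\cR\big]+(\mu+L)\varphi_\cT-\tfrac12(\varphi-\cR\varphi_\cR-\cQ\varphi_\cQ)\Big\}.
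\end{equation}
The braces may be evaluated at $\cR=-\kappa\cT$ and $\cQ=\kappa(\mu^2+3p^2-\tfrac12\cT^2)$. Hence $\hat\mu$ is an explicit function of $\mu$ and $p$.

It remains to compare the two Weyl scalars. Up to a conformal factor, $\tilde g$ arises from $g$ through the change $\cP\to\cP(1+\tfrac12\eps w\varphi_\cQ)+O(\eps^2)$. The conformal factor changes $E$ only at second order, because $E=O(\eps)$. By Eq.\eqref{bg}, the change of lapse affects only the term $\cN$ in Eq.\eqref{weyl} at first order. Since $w\cP$ is homogeneous at $\eps=0$, we obtain
\begin{equation*}
2\tilde E=2E+\tfrac12w(f_\cQ''-bf_\cQ')+O(\eps^2).
\end{equation*}
We now apply the identity \eqref{id} to $\tilde g$ and insert Eq.\eqref{Gt}. Both sides are of order $\eps$, so the tildes on $\cY$, $H$ and the derivatives can be dropped. Integration from the center gives the next result.

\begin{theorem}
For every family described above,
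\begin{align}\nonumber
2E&=\frac1{\cY^3}\int_0^r\cY^3\Big[\Big(\hat\mu+\frac{s^2}{\cY^4}\Big)'-3\kappa H\varsigma\Big]\cW\,dr\\\label{E1}
&+\frac{2s^2}{\cY^4}-\kappa\Pi-\frac w2(f_\cQ''-bf_\cQ')+O(\eps^2).
\end{align}
Consequently, $E=O(\eps^2)$ if and only if
\begin{equation}\label{crit}
\hat\mu'+\frac3{\cY^2}\Big(\frac{s^2}{\cY^2}\Big)'-3\kappa H\varsigma=\frac1{\cY^3}\Big[\cY^3\Big(\kappa\Pi+\frac w2(f_\cQ''-bf_\cQ')\Big)\Big]'+O(\eps^2).
\end{equation}
\end{theorem}

For the model \eqref{model}, with $(\Phi,\Psi)$ proportional to $\eps$, the function $f_\cQ$ is constant. A neutral perfect fluid is then conformally flat to first order exactly when
\begin{equation}\label{muhat2}
\hat\mu=\bar\mu+\kappa\Psi\mu\big(L+\tfrac32\chi\big)
\end{equation}
is homogeneous to that order. This quantity depends on the pressure. With subscripts denoting partial derivatives,
\begin{equation*}
\hat\mu_p=\bar\mu_p-\tfrac12\kappa\Psi\mu(3-2L_p).
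\end{equation*}
Fix $\mu\neq0$ and $(\Phi,\Psi)\neq(0,0)$. If $\Phi=0$, then $\hat\mu_p$ is a non-zero constant. If $\Phi\neq0$, it is analytic in $p$ on each side of $\cT=0$ and unbounded there (see Appendix \textbf{B}). Its zeros are therefore isolated.

Suppose now that every member of such a family is both conformally flat and of homogeneous density. Then $\hat\mu_pp'=0$ at first order, so $p'=0$ at $\eps=0$. The limit is thus FLRW. No Stephani collapse with a pressure gradient can keep both properties when the couplings are switched on smoothly.

\section{Conformally Flat and Uniform Spheres at Finite Coupling}

Theorem 2 neither constructs solutions nor covers finite couplings. We now do both for static spheres in the model \eqref{model}.

We use the Briot-Bouquet theorem in the following form \cite[Chapter 4]{IKSY}. Let $F(x,y)$ be an analytic vector function near $(0,y_0)$ with $F(0,y_0)=0$. If no eigenvalue of $F_y(0,y_0)$ is a positive integer, then $xy_x=F(x,y)$ has a unique analytic solution with $y(0)=y_0$.

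\subsection{The static system}

Take $x=\cY^2$ as the radial variable and put
\begin{equation*}
e=1-xK,\qquad \eta=2(\ln\cP)_x,\qquad \xi=2p_x,\qquad \zeta=2\chi_x.
\end{equation*}
The metric is $-\cP^2dt^2+e^{-1}d\cY^2+\cY^2d\Omega^2$. It is analytic at the center whenever $\cP$ and $K$ are analytic in $x$. We have
\begin{equation*}
ab=e\eta,\quad \cK=xK_x,\quad \cN=x(2e\eta_x+e_x\eta+e\eta^2),\quad \cR_{00}=3e\eta+\cN.
\end{equation*}
Equations \eqref{F0}, \eqref{F1} and \eqref{eul} become
\begin{align}\label{S0}
&U(3K+2xK_x)+\tfrac12\Psi\big[3e\zeta+x(2e\zeta_x+e_x\zeta)\big]=\bar\mu,\\\label{S1}
&Z(2e\eta-K)+\Psi e\big(2\xi-\tfrac12x\eta\zeta\big)=\bar p,\\\nonumber
&\bar p_p\xi+\bar p_\mu(\xi+\zeta)+kw\eta+\Psi\big[(3K+2xK_x)(\xi+w\eta)\\\label{S2}
&\qquad+\tfrac12(3e\eta+\cN)\zeta-2(2e\eta-K)(p-L)_x\big]=0.
\end{align}
These three equations suffice. Equation \eqref{F01} is trivial in the static case. Once Eqs.\eqref{S0} and \eqref{S1} hold, the divergence \eqref{eul} is a non-zero multiple of the angular field equation.

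We close the system in one of two ways:
\begin{equation*}
\text{(H)}\quad \xi+\zeta=0,\qquad\qquad\text{(C)}\quad xK_x+\cN=0.
\end{equation*}
Condition (H) says that the density is constant, and condition (C) says that $E=0$.

\subsection{Central data}

Fix $(\Phi,\Psi)\neq(0,0)$. We seek solutions of small central density by rescaling with a parameter $\delta>0$.
\begin{itemize}
\item If $\Phi\neq0$, we measure $\mu,p$ in units of $\delta^2$ and $K,\eta,1/x$ in units of $\delta$. The equations keep their form, with $(\kappa,\Phi,\Psi)$ replaced by $(\delta\kappa,\Phi,\delta^2\Psi)$.
\item If $\Phi=0$, we measure all five quantities in units of $\delta$. The constants become $(\kappa,0,\delta\Psi)$.
\end{itemize}
Until Theorem 3, all symbols denote rescaled quantities. The equations are analytic in $\delta$. At $\delta=0$ we have $\Psi=0$ and $U=Z=1$.

At the center we prescribe
\begin{equation*}
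\mu=1,\qquad p=\nu\in\big(0,\tfrac19\big)\cup\big(\tfrac23,1\big),\qquad \mu_x=m.
\end{equation*}
The second interval has $\cT>0$. Appendix \textbf{B} shows that, at $\delta=0$, none of
\begin{equation}\label{nz}
k,\quad \bar\mu+3\bar p,\quad \bar p_p,\quad \bar p_p-\bar p_\mu,\quad 4\bar p_p-5k,\quad 4\bar p_p-7k
\end{equation}
vanishes, and that $\bar\mu_p\neq0$ if $\Phi\neq0$.

At $x=0$, with $\zeta=2m-\xi$, Eqs.\eqref{S0}-\eqref{S2} are three algebraic equations for $K$, $\eta$ and $\xi$. For $\delta=0$ they give
\begin{equation}\label{c0}
K=\frac{\bar\mu}3,\qquad \eta=\frac{\bar\mu+3\bar p}6,\qquad \xi=-\frac{kw\eta+2m\bar p_\mu}{\bar p_p}.
\end{equation}
Their Jacobian is $6\bar p_p\neq0$. The implicit function theorem therefore supplies central data that are analytic in $\delta$ near zero. We take $m=0$ in case (H), and a small $m\neq0$ in case (C).

\subsection{Existence for $\Psi\neq0$}

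The unknown is $y=(p,\chi,K,\eta,\xi,\zeta)$. The six equations are $xp_x=x\xi/2$, $x\chi_x=x\zeta/2$, Eqs.\eqref{S0}-\eqref{S2} and the closing condition.

Let a subscript $n\geq1$ denote the coefficient of $x^n$, and let unlabeled quantities take their central values. The first two equations fix $p_n$ and $\chi_n$ from lower orders. The other four have the following left sides, with right sides known from lower orders:
\begin{align*}
&(2n+3)\big(UK_n+\tfrac12\Psi\zeta_n\big),\\
&Z(2\eta_n-K_n)+2\Psi\xi_n,\\
&\xi_n+\zeta_n\ \text{ in case (H)},\qquad n(K_n+2\eta_n)\ \text{ in case (C)},\\
&\bar p_p\xi_n+\bar p_\mu(\xi_n+\zeta_n)+kw\eta_n+\Psi\big\{2n\big[(\xi+w\eta)K_n+\tfrac12\zeta\eta_n\big]+\ell\big\}.
\end{align*}
Here $\ell$ is a linear form in $(K_n,\eta_n,\xi_n,\zeta_n)$. Its coefficients are independent of $n$ and analytic in $\delta$.

For small $\delta>0$ the first three forms are linearly independent. Their common kernel is spanned by
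\begin{equation*}
\text{(H)}\quad\Big(\frac\Psi{2U},\ \frac\Psi{4U}-\frac\Psi Z,\ 1,\ -1\Big),\qquad\text{(C)}\quad\Big(\Psi,\ -\frac\Psi2,\ Z,\ -2U\Big).
\end{equation*}
On this vector the fourth form takes the value
\begin{equation*}
\Delta(n)=\Delta_0+n\Psi^2\Delta_1,
\end{equation*}
where $\Delta_0$ and $\Delta_1$ are analytic in $\delta$. At $\delta=0$ they are
\begin{align*}
\text{(H)}&\quad\Delta_0=\bar p_p, & \Delta_1&=\tfrac14(7\xi+4w\eta),\\
\text{(C)}&\quad\Delta_0=\bar p_p-\bar p_\mu, & \Delta_1&=\tfrac12(5\xi+4w\eta-2m).
\end{align*}
For $m=0$, Eq.\eqref{c0} gives $j\xi+4w\eta=w\eta(4\bar p_p-jk)/\bar p_p$ for $j=5,7$. By the list \eqref{nz}, all four values are therefore non-zero if $m$ is small.

Choose $\delta_0$ so small that $\Delta_1\neq0$ on $[0,\delta_0]$. For each $n$, the function $\Delta(n)$ is analytic on this interval and non-zero at $\delta=0$, so it has finitely many zeros. Outside a countable set of $\delta\in(0,\delta_0]$, we thus have $\Delta(n)\neq0$ for all $n\geq1$. Fix such a $\delta$.

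To obtain convergence, we apply $1+x\partial_x$ to the algebraic equations, namely Eq.\eqref{S1} and, when it is used, condition (H). This operator is injective on power series, so the analytic solutions are unchanged. The system now reads
\begin{equation*}
\mathsf A(x,y)\,xy_x=\mathsf B(x,y),\qquad \mathsf B(0,y_0)=0,
\end{equation*}
with $\mathsf A$ and $\mathsf B$ analytic. By the recursion above, $\det(n\mathsf A-\mathsf B_y)$ at $(0,y_0)$ is a non-zero constant times
\begin{equation*}
\text{(H)}\quad n^2(n+1)^2(2n+3)\Delta(n),\qquad\text{(C)}\quad n^3(n+1)(2n+3)\Delta(n).
\end{equation*}
This polynomial has degree six because $\Psi^2\Delta_1\neq0$. Hence $\mathsf A(0,y_0)$ is invertible. The polynomial has no positive integer root, so the Briot-Bouquet theorem applies to $xy_x=\mathsf A^{-1}\mathsf B$. Both problems have analytic solutions.

The solution of (C) is conformally flat and has $\mu_x(0)=m\neq0$. It remains to show that the solution of (H) is not conformally flat.

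\subsection{Weyl scalar of the uniform sphere}

At order $x$, Eqs.\eqref{S0}, \eqref{F2} and \eqref{weyl} with $\zeta=-\xi$ give
\begin{align}\label{o1}
10UK_1&=\bar\mu_p\xi+\Psi\big[5\xi_1-(7-3L_p)K\xi\big],\\\label{o2}
2Z(K_1-E_1)&=\Psi\big[2\xi_1+(\eta-K)\xi\big],\\\label{o3}
2E_1&=K_1+2\eta_1-K\eta+\eta^2.
\end{align}
In case (H) the recursion for $n=1$ remains invertible at $\delta=0$. Hence $K_1$, $\eta_1$ and $\xi_1$ are analytic in $\delta$ there. We also have $\xi\neq0$ by Eq.\eqref{c0}.

If $\Phi\neq0$, Eqs.\eqref{o1} and \eqref{o2} give at once
\begin{equation}\label{EA}
E_1=\tfrac1{10}\bar\mu_p\xi+O(\delta)\neq0.
\end{equation}

If $\Phi=0$, then $\bar\mu_p=0$, so $K_1=E_1=0$ at $\delta=0$. In this limit Eq.\eqref{o3} gives $2\eta_1=\eta(K-\eta)$, and Eq.\eqref{S2} reduces to $\xi=-w\eta$. Differentiating the latter yields $\xi_1=\xi(\tfrac12K-\eta)$. We insert this into Eqs.\eqref{o1} and \eqref{o2} and find
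\begin{equation}\label{EB}
E_1=-\tfrac3{20}(3-2L_p)\Psi K\xi+O(\delta^2).
\end{equation}
Here $\Psi$ is a non-zero multiple of $\delta$ and $L_p$ is $0$ or $1$, so $E_1\neq0$ for small $\delta>0$. Both formulas agree with Theorem 2, which predicts $E_1=\hat\mu_p\xi/10$.

\subsection{The case $\Psi=0$}

Now $\Phi\neq0$, and the field equations are those of $\mathbb{GR}$ for a fluid with density $\bar\mu/\kappa$ and pressure $\bar p/\kappa$. For small $\delta$, the map $(\mu,p)\mapsto(\bar\mu,\bar p)$ is locally invertible at the chosen central values (Appendix \textbf{B}).

The interior Schwarzschild solution with these central values is conformally flat and has constant $\bar\mu$. Its $\bar p$ is not constant, since $kw\eta\neq0$. If $\mu$ were constant, then $\bar\mu_p\neq0$ would make $p$ constant, and hence $\bar p$ as well. So $\mu$ is not constant.

For constant $\mu$, on the other hand, the equations are
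\begin{equation*}
xK_x=\tfrac12(\bar\mu-3K),\qquad xp_x=-\frac{xkw(\bar p+K)}{4e\,\bar p_p}.
\end{equation*}
This is a Briot-Bouquet system with eigenvalues $-\tfrac32$ and $0$. Its analytic solution satisfies Eq.\eqref{EA}.

Returning to unscaled variables, and recalling Eq.\eqref{id} for $\Phi=\Psi=0$, we arrive at the main result.

\begin{theorem}
Consider the model \eqref{model} with $L=0$, $-\mu$ or $p$. Let $(\Phi,\Psi)\neq(0,0)$ and $\nu\in(0,\frac19)\cup(\frac23,1)$. For every sufficiently small $\mu_c>0$ outside a countable set, there are two analytic static perfect fluid solutions on a ball around a regular center, with central density $\mu_c$ and central pressure $\nu\mu_c$, such that
\begin{itemize}
\item[(i)] the first is conformally flat and has non-constant density;
\item[(ii)] the second has constant density and is not conformally flat.
\end{itemize}
Hence each of the implications $E=0\Rightarrow\mu'=0$ and $\mu'=0\Rightarrow E=0$ holds for all regular neutral perfect fluid spheres if and only if $\Phi=\Psi=0$.
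\end{theorem}

\section{Exact Collapsing Solutions}

Both implications also fail during collapse. We give one closed-form example for each, taking $L=0$ and $\Psi\neq0$. The geometries are familiar ones that do not register the distribution of the fluid, as with the stealth fields of \cite{AMZ}.

\subsection{Conformally flat collapse with constant $\cR$, $\cT$ and $\cQ$}

Take the contracting open slicing of a spacetime of constant curvature,
\begin{equation*}
\cP=1,\quad\cW=S(t),\quad\cY=S(t)\sinh r,\qquad \dot S=-\sqrt{1+\Lambda S^2/3}.
\end{equation*}
Fill it with the fluid
\begin{equation}\label{ex1}
w=\frac{c\cosh r}{S^3},\qquad \mu=\frac{3w-\cT_0}4,\qquad p=\frac{w+\cT_0}4,
\end{equation}
where $c>0$ and $\cT_0$ are constants. Then $\cR=4\Lambda$, $\cT=\cT_0$ and $\cQ=\Lambda\cT_0$. We also have
\begin{equation*}
H^2+K=\tfrac13\Lambda,\qquad \dot H=K,\qquad \dot w=-3Hw,\qquad w''=bw'=-Kw.
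\end{equation*}
With these relations, Eqs.\eqref{F01} and \eqref{F2} hold identically. Equations \eqref{F0} and \eqref{F1} become
\begin{align*}
\big(1+\tfrac12\Psi\cT_0\big)\Lambda-\tfrac34\Psi\Lambda w&=\tfrac14k(3w-\cT_0)-\tfrac12h,\\
-\big(1+\tfrac12\Psi\cT_0\big)\Lambda-\tfrac14\Psi\Lambda w&=\tfrac14k(w+\cT_0)+\tfrac12h.
\end{align*}
Both are satisfied if
\begin{equation*}
\Lambda=-\frac k\Psi,\qquad k(4+\Psi\cT_0)=2\Psi h.
\end{equation*}
For $\Phi=0$ we take $\cT_0=-4/\Psi$. For $\Phi\neq0$ we put $\cT_0=v^2$ with $v>0$, and the second condition becomes
\begin{equation*}
2\kappa\Psi v^3-3\Phi\Psi v^2+8\kappa v+4\Phi=0.
\end{equation*}
This has a positive root whenever $\Phi\Psi<0$. For large $c$, the inequalities $0<p<\mu$ hold throughout the contraction from any initial time.

The spacetime is conformally flat, yet $\mu'\neq0$ for $r>0$. Thus constancy of $\cR$, $\cT$ and $\cQ$ \emph{on the solution} does not give the equivalence. The argument of \cite{SN} also needs the terms containing $f_\cT$ and $f_\cQ$ to be deleted from the field equations.

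\subsection{Uniform collapse with non-zero Weyl scalar}

Let $\Psi>0$ and $\Phi\neq0$. Take the constants $\mu=1/(2\Psi)$ and $p=(\mu+v^2)/3$, where $v$ is the positive root of
\begin{equation*}
\Phi v^2-2\kappa\mu v-\Phi\mu=0.
\end{equation*}
Such a root exists because the product of the two roots is $-\mu$. These values give $V=0$, $\bar\mu=0$, $U=\Psi w$ and $\bar p=kw$.

Put $\Lambda=-k/\Psi$, and let $F(\tau)$ solve $F_{\tau\tau}=\tfrac34\Lambda F$ with $F(0)=0$ and $F_\tau(0)=1$. For $c>0$, consider the Lema\^{\i}tre-Tolman metric
\begin{equation}\label{ex2}
\cP=1,\qquad\cW=\partial_r\cY,\qquad \cY=rF(\tau)^{2/3},\qquad \tau=t_0+cr^2-t.
\end{equation}
For small $\tau>0$ it has $\cW>0$ and $H<0$. Direct differentiation gives
\begin{equation*}
K=\cK=\cN=\cG_{01}=0,\qquad 2\dot H+3H^2=\Lambda,\qquad \cY^2\cW\sigma=\tfrac43cr^4.
\end{equation*}
The last relation implies $\dot\sigma+\Theta\sigma=0$, so Eqs.\eqref{F0}-\eqref{F2} all hold. Equation \eqref{weyl} gives
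\begin{equation*}
E=H\sigma\neq0\qquad\text{for }r>0,
\end{equation*}
although $\mu$ and $p$ are constant. At the center, $\cM=\Psi w(3H^2-\Lambda)=4\Psi w/(3F^2)\neq0$. This solution therefore meets every hypothesis of Theorem 1 except $V\neq0$.

\section{Concluding Remarks}

In $\mathbb{GR}$, the Weyl tensor of a perfect fluid sphere vanishes exactly when its density is homogeneous. This link had been carried over to $\cR+\Phi\sqrt{\cT}+\Psi\cQ$ by freezing the modified terms \cite{SN}. We have kept those terms and determined what remains of it. The results are as follows.
\begin{itemize}
\item For general perfect fluids, each implication holds if and only if $\Phi=\Psi=0$. Counterexamples exist for every other pair of couplings, for all three Lagrangians and at arbitrarily low density.
\item For barotropic fluids, homogeneous density forces an FLRW geometry at any coupling, provided that $wUV\cM\neq0$ at the center. The condition on $V$ cannot be removed.
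\item At weak coupling, Eq.\eqref{crit} is necessary and sufficient for conformal flatness to first order. It applies to any $f(\cR,\cT,\cQ)$, includes weak charge, anisotropy and heat flux, and does not assume constant curvature.
\item For a neutral perfect fluid in the model \eqref{model}, the quantity that must be homogeneous at first order is $\hat\mu$ of Eq.\eqref{muhat2}. A pressure gradient thus produces Weyl curvature even at uniform density.
\item A conformally flat collapse can have inhomogeneous density while $\cR$, $\cT$ and $\cQ$ are all constant.
\end{itemize}

The solutions of Theorem 3 describe a neighborhood of the center, and we have not matched them to an exterior. Those of Section \textbf{6} rely on the curvature scale $\Lambda=-k/\Psi$ and are not small deformations of $\mathbb{GR}$ solutions. We have not decided whether, at finite $\Psi$, a special non-barotropic collapse other than FLRW can have both properties.

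\section*{Appendix A}

We derive Eqs.\eqref{F0}-\eqref{eul}. The Palatini identity gives, for any symmetric $X$,
\begin{equation}\label{pal}
\int\!\sqrt{-g}\,X^{\alpha\beta}\delta\cR_{\alpha\beta}\,d^4x=-\int\!\sqrt{-g}\,\cD[X]_{\alpha\beta}\,\delta g^{\alpha\beta}d^4x.
\end{equation}
Consider the auxiliary functional
\begin{equation*}
I=\int\!\sqrt{-g}\,\big(p\cR+w\cR_{\alpha\beta}\cU^\alpha\cU^\beta\big)d^4x,
\end{equation*}
where $\mu$ and $p$ are fixed scalars and $\cU$ is the unit normal to the slices of constant $t$. Write $\delta I=\int\!\sqrt{-g}\,I_{\alpha\beta}\delta g^{\alpha\beta}d^4x$. The normal varies as $\delta\cU^\beta=\cU_\gamma\delta g^{\beta\gamma}+\tfrac12\cU^\beta\cU_\gamma\cU_\delta\delta g^{\gamma\delta}$, so Eq.\eqref{pal} yields
\begin{equation*}
I_{\alpha\beta}=-\cD[\cT]_{\alpha\beta}+p\cR_{\alpha\beta}+2w\,\cU^\gamma\cR_{\gamma(\alpha}\cU_{\beta)}+w\cR_{00}\cU_\alpha\cU_\beta-\tfrac12\cQ g_{\alpha\beta}.
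\end{equation*}
For the model \eqref{model}, Eq.\eqref{fe} therefore takes the form
\begin{equation}\label{fe2}
\big[1+\Psi(p-L)\big]\cG_{\alpha\beta}+\Psi I_{\alpha\beta}-\Psi w\cG_{00}\cU_\alpha\cU_\beta=\bar\cT_{\alpha\beta},
\end{equation}
where $\bar\cT_{\alpha\beta}=kw\,\cU_\alpha\cU_\beta+\bar pg_{\alpha\beta}$.

Let $\gamma_{ij}$, $D_i$ and $\theta_{ij}$ be the metric, connection and extrinsic curvature of the slices, and put $B=\theta_{ij}\theta^{ij}-\Theta^2$. The Gauss and Raychaudhuri equations read
\begin{equation*}
\cR={}^3\cR+B+2\nabla_\alpha(\Theta\cU^\alpha-a^\alpha),\qquad \cR_{00}=-B-\nabla_\alpha(\Theta\cU^\alpha-a^\alpha).
\end{equation*}
After an integration by parts,
\begin{equation*}
I=\int\cP\sqrt\gamma\,\big(p\,{}^3\cR-\mu B+\Theta\dot\chi-a^iD_i\chi\big)d^4x.
\end{equation*}
Varying the lapse, the shift and $\gamma_{ij}$ gives
\begin{align*}
I_{00}&=\tfrac12\big(p\,{}^3\cR+\mu B-\Theta\dot\chi+D^2\chi\big),\\
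I_{0j}&=-D^i\big[\mu(\theta_{ij}-\Theta\gamma_{ij})\big]+\tfrac12\big(D_j\dot\chi-\Theta D_j\chi\big),\\
I^i_j&=p\,{}^3\cG^i_j-\cP^{-1}(D^iD_j-\delta^i_jD^2)(\cP p)-\tfrac12(a^iD_j\chi+a_jD^i\chi)\\
&\quad-(\cP^{-1}\partial_t+\Theta)\big[\mu(\theta^i_j-\Theta\delta^i_j)\big]+\tfrac12\delta^i_j\big(a^lD_l\chi+\ddot\chi+\mu B\big).
\end{align*}
The same formulas with $p=1$ and $\mu=-1$ give $\cG_{\alpha\beta}$. For the metric \eqref{met},
\begin{gather*}
{}^3\cR=6K+4\cK,\qquad {}^3\cG_{11}=-K,\qquad {}^3\cG_{22}=-K-\cK,\\
\theta^i_j=\mathrm{diag}(H+\sigma,H,H),\qquad B=-6H^2-4H\sigma.
\end{gather*}
The Hessian of a radial function $u$ is $\mathrm{diag}(u'',bu',bu')$. The $00$, $01$ and $11$ components of Eq.\eqref{fe2}, and the difference of its $11$ and $22$ components, are then Eqs.\eqref{F0}-\eqref{F2}.

Finally, taking $\delta g$ in Eq.\eqref{pal} to be a Lie derivative gives
\begin{equation*}
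\nabla^\alpha\cD[X]_{\alpha\gamma}=\nabla_\alpha(X^{\alpha\beta}\cR_{\beta\gamma})-\tfrac12X^{\alpha\beta}\nabla_\gamma\cR_{\alpha\beta}.
\end{equation*}
The divergence of Eq.\eqref{fe} is thus
\begin{equation*}
\nabla^\alpha\bar\cT_{\alpha\gamma}+\Psi\big(\cG_{\alpha\gamma}\nabla^\alpha L+\tfrac12\cR^{\alpha\beta}\nabla_\gamma\cT_{\alpha\beta}-\cG^{\alpha\beta}\nabla_\alpha\cT_{\beta\gamma}\big)=0.
\end{equation*}
Its radial component is Eq.\eqref{eul}, on using $\nabla_\alpha\cU_\beta=\theta_{\alpha\beta}-\cU_\alpha a_\beta$ and $\cR=2\cG_{00}-2\cR_{00}$.

\section*{Appendix B}

We check the quantities \eqref{nz} at $\delta=0$. If $\Phi=0$, then $k=\kappa$, $\bar\mu=\kappa\mu$ and $\bar p=\kappa p$, and none of them vanishes.

If $\Phi\neq0$, the rescaled $\kappa$ is zero. Then $k=h_\cT=h/(2\cT)\neq0$ and $h_{\cT\cT}=-k/(2\cT)$, which lead to the following values.
\begin{equation*}
\renewcommand{\arraystretch}{1.4}
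\begin{array}{c|ccc}
 & L=0 & L=-\mu & L=p\\\hline
\bar\mu/k & 2\mu-3p & \mu-3p & 2\mu-2p\\
\bar p/k & 4p-\mu & 4p & 3p-\mu\\
\bar\mu_p/h_\cT & -9p/(2\cT) & -3/2 & -(3p+\mu)/\cT\\
\bar p_p/k & (12p-5\mu)/(2\cT) & (6p-4\mu)/\cT & 3/2\\
(\bar p_p-\bar p_\mu)/k & (7p-3\mu)/\cT & 4(p-\mu)/\cT & 2
\end{array}
\end{equation*}
The row for $\bar\mu_p$ holds for every $\kappa$. The positive values of $p/\mu$ at which $\cT$, $\bar\mu_p$ or one of the quantities \eqref{nz} vanishes all belong to
\begin{equation*}
\Big\{\tfrac19,\ \tfrac17,\ \tfrac13,\ \tfrac5{12},\ \tfrac37,\ \tfrac59,\ \tfrac23,\ 1,\ \tfrac{11}9,\ 3\Big\}.
\end{equation*}
None of these lies in $(0,\frac19)\cup(\frac23,1)$.

The first two rows express $(\bar\mu,\bar p)$ as $k$ times a linear map of $(\mu,p)$, with determinant $d=5$, $4$ and $4$, respectively. Since $k$ is homogeneous of degree $-\frac12$ in $(\mu,p)$, the Jacobian of $(\mu,p)\mapsto(\bar\mu,\bar p)$ is $\frac12dk^2\neq0$. It remains non-zero for small $\delta$.

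\end{document}
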